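# Mixed-normal approximation of Skorohod integrals in high dimensions: near-ties and the $n^{1/5}$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Koike's mixed-normal limit theorem for high-dimensional vectors of multiple Skorohod integrals. The leading error need only be controlled on coordinates that are nearly tied for the maximum, and such coordinates have nearly equal Malliavin derivatives. For realized covariance, this lowers the dimension condition from $\log^{13}=o(n)$ to $\log^6=o(n)$, under weaker moment assumptions. If the spot covariances are comparable over time, $\log^5=o(n)$ suffices, and the exponent 5 is optimal. Without leverage the exponent is 3.

## 1. Introduction

### Setting

Let $D$ and $\delta^q$ be the Malliavin derivative and the multiple Skorohod integral of an isonormal process over a separable Hilbert space $H$, defined on $(\Omega,\mathcal F,\mathbb P)$. Independent randomness is treated as a parameter. We write $|\cdot|$ for Hilbert norms, $|\cdot|_\infty$ for the largest absolute entry, and $\|F\|_p=(E|F|^p)^{1/p}$.

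As in Koike [K], the data are:

- $M^j=\delta^{q_j}(u^j)$ for $j\le d$, with $u^j$ symmetric and $q_j\le\bar q$;
- a random vector $W$ and a random positive semidefinite $d\times d$ matrix $\mathfrak C$;
- an $m\times d$ matrix $\Xi=\Upsilon\circ X$ (entrywise product), where $m\ge3$, $\Upsilon$ is deterministic and $v:=\max_i\sum_j|\Upsilon^{ij}|\ge1$.

The entries of $M,W,\mathfrak C,X$ belong to $\mathbb D^{\bar q,\infty}$.

Choose $\mathcal F$-measurable vectors $A^j$ in a separable Hilbert space $\mathcal K$ with $\langle A^i,A^j\rangle=\mathfrak C^{ij}$, for example the rows of $\mathfrak C^{1/2}$. Let $G$ be an isonormal process over $\mathcal K$, independent of $\mathcal F$, with divergence $\delta'$. Put
$$N^j=G(A^j),\quad \bar\theta=\sqrt{1-\theta^2},\quad Z_\theta=\theta M+\bar\theta N+W,\quad Y_\theta=\Xi Z_\theta,\quad \Gamma=\Xi\mathfrak C\Xi^\top,$$
$$\rho=\sup_{y\in\mathbb R^m}|\mathbb P(Y_1\le y)-\mathbb P(Y_0\le y)|,\qquad \mathfrak p(b)=\mathbb P(\min_i\Gamma^{ii}<b).$$

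Throughout, $0<b\le1$ and $L\ge\log m$ is an integer. We repeatedly use
$$\big\|\max_{i\le e^{kL}}|F_i|\big\|_p\le e^k\max_i\|F_i\|_p\quad(p\ge L),\qquad \mathbb P(|F|>e^6\|F\|_L)\le e^{-6L}.\tag{1}$$
Nazarov's inequality [CCK17], applied given $\mathcal F$, gives
$$\mathbb P(Y_0\le y+s)-\mathbb P(Y_0\le y)\le\mathfrak p(b)+Cs\sqrt{L/b}.\tag{2}$$

### The best previous results

A *word* $w$ is a list $(a_1,F_1),\dots,(a_s,F_s)$ with $a_l\ge1$, $\sum a_l\le\bar q$ and $F_l\in\{M,W,\mathfrak C,X\}$. One-letter lists $(a,M)$ are excluded. Let $\Delta_w$ be the maximum of
$$|\langle D^{a_1}F_1\otimes\dots\otimes D^{a_s}F_s,u^j\rangle|$$
over all entries of the $F_l$ and all $j$ with $q_j=\sum a_l$. Let $c_w$ be the number of letters $X$, and let $k_w$ be $s+1$ plus the number of letters $\mathfrak C$. With $\Delta^{ij}=\langle D^{q_j}M^i,u^j\rangle-\mathfrak C^{ij}$, set
$$\mathcal E=v^2L^2E[|X|_\infty^2|\Delta|_\infty]+\sum_wv^{k_w}L^{3k_w/2-1}E\big[(1+|X|_\infty^{k_w-c_w})(1+|Z_1|_\infty^{c_w}+|Z_0|_\infty^{c_w})\Delta_w\big].$$

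Koike's main theorem [K, Theorem 3.1] states that $\rho\to0$ if $\mathcal E\to0$, with $L=\lceil\log m\rceil$, and $\lim_{b\downarrow0}\limsup\mathfrak p(b)=0$. For realized covariance from $n$ observations, with bounded coefficients and Malliavin derivatives, he deduces the sufficient condition $v^{10}\log^{13}(dm)=o(n)$ [K, Theorem 4.1(b)]. To my knowledge these remain the best results for mixed-normal targets.

Much more is known for Gaussian targets. For independent sums with unrestricted covariance, the condition $\log^5(mn)=o(n)$ of [CCKK22] was followed by [GZ], [LM] and [CCKK26]. The last needs only $\log^3m\,\log^3n=o(n)$ for sub-exponential coordinates. Fang and Koike [FK] treat Stein kernels under nondegeneracy, and Su and Sun [SS] treat martingales. All these targets have deterministic covariance. Conditioning on the volatility does not reduce our problem to theirs when there is *leverage*, that is, when the volatility depends on the driving noise.

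### What is new

Theorem 1 is a quantitative theorem with a strictly weaker hypothesis than $\mathcal E\to0$. The explicit results are as follows.

| Situation | Previous condition | New condition |
|---|---|---|
| Any $\bar q$, pairwise separated coordinates | $\mathcal E\to0$ | $\mathcal E(\log L)^{\bar q/2}/L\to0$ (Theorem 2) |
| Realized covariance | $v^{10}\log^{13}(dm)=o(n)$ | $v^4\log^6(mn)=o(n)$ (Theorem 3) |
| Same, spot covariances comparable over time | $v^{10}\log^{13}(dm)=o(n)$ | $v^4\log^5(mn)=o(n)$, and 5 is optimal (Theorems 3, 4) |
| Same, no leverage, $v=1$ | $\log^3m\,\log^3n=o(n)$ | $\log^3m=o(n)$ (Theorem 5) |

Three limitations remain. Without comparability, I show only that the optimal exponent lies in $[5,6]$. Optimality refers to hypothesis (H) below, which bounds moments of order $24L$, and not to Koike's narrower class with $L^\infty$ bounds. The outer powers in the error bounds, such as $1/6$, are not claimed to be optimal.

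The interpolation follows [NNP, NY, K], and the smooth maximum follows [C, CCK13]. The first identity in (4) is familiar from spin glass theory and [C]. Rank-free estimates in covariance directions also drive [GZ, LM, CCKK26].

## 2. The general theorem

An *expansion* is a family of random tensors $T_{k,\theta}\in(\mathbb R^m)^{\otimes k}$, $1\le k\le k_0$, with $\int_0^1E|T_{k,\theta}|_\infty d\theta<\infty$ and
$$Ef(Y_1)-Ef(Y_0)=\sum_k\int_0^1E\langle T_{k,\theta},\nabla^kf(Y_\theta)\rangle\,d\theta\qquad(f\in C_b^\infty).$$
Section 3 constructs expansions.

A *gauge* at $\theta$ is a random array of one of the following two forms. Here $\bar\sigma^2=\max_i\Gamma^{ii}$ and $0/0=0$.

- **(G1)** $g(i,j)=\omega\bar\theta L(\Gamma^{ii}+\Gamma^{jj}-2\Gamma^{ij})/\bar\sigma$, where $\omega\ge0$ is $\mathcal F$-measurable and $E\omega\le1$.
- **(G2)** $g(i,j)=L^{3/2}|DY_\theta^i-DY_\theta^j|^2/\Lambda$, provided $Y_\theta\in\mathbb D^{2,2}$. Here $\Lambda\ge E\max_i|\delta DY^i_\theta|$ is a positive number.

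For $k=1$ put $[\![T]\!]_\theta=E|T|_\infty$. For $k\ge2$ put
$$[\![T]\!]_\theta=\frac{E|T|_\infty}L+\inf_{\tau\ge0,\ g}\bigg\{\tau+E\max_{i_0,\dots,i_k}\Big(\Big|\Big\langle T,\bigotimes_{l=1}^k(e_{i_l}-e_{i_0})\Big\rangle\Big|-\tau\sum_{l=1}^kg(i_0,i_l)\Big)_+\bigg\}.$$
The largest entry of $T$ is thus discounted by a factor $L$. Only differences between gauge-close coordinates are charged in full. This functional is positively homogeneous, and
$$[\![T]\!]_\theta\le C_kE|T|_\infty,\qquad [\![T+T']\!]_\theta\le[\![T]\!]_\theta+C_kE|T'|_\infty.\tag{3}$$

**Theorem 1.** *For any expansion, let $r_k=L^{3k/2-1}\int_0^1[\![T_{k,\theta}]\!]_\theta\,d\theta$, understood as an upper integral. Then*
$$\rho\le\mathfrak p(b)+C_{k_0}b^{-1/2}\max_kr_k^{1/(k+1)}.$$

*Proof.* Fix $y$ and $\eta\in(0,1]$. Put $s=\eta/\sqrt L$, $\beta=L/s$ and
$$\Psi(x)=\beta^{-1}\log\sum_ie^{\beta(x^i-y^i)},\qquad f=\chi(\Psi/s).$$
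Here $\chi:\mathbb R\to[0,1]$ is a fixed smooth function, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Then $1_{\{x\le y\}}\le f(x)\le1_{\{x\le y+2s\}}$.

Let $\pi=\nabla\Psi(Y_\theta)$. It is a probability vector, and $\partial_j\pi_i=\beta\pi_i(1_{i=j}-\pi_j)$. Integrating by parts in $G$, and then in the original process, gives
$$\begin{aligned}
\frac{\beta\bar\theta}2E\Big[\sum_{i,j}\pi_i\pi_j(\Gamma^{ii}+\Gamma^{jj}-2\Gamma^{ij})\,\Big|\,\mathcal F\Big]&=E\Big[\sum_i\pi_i(\Xi N)^i\,\Big|\,\mathcal F\Big]\le\bar\sigma\sqrt{2L},\\
\frac\beta2E\sum_{i,j}\pi_i\pi_j|DY^i_\theta-DY^j_\theta|^2&=E\sum_i\pi_i\,\delta DY_\theta^i\le\Lambda .
\end{aligned}\tag{4}$$
The second line is needed only for (G2). Since $\beta\ge L^{3/2}$, every gauge satisfies
$$E\sum_{i,j}\pi_i\pi_jg(i,j)\le3.\tag{5}$$

Given $\pi$, let $I_0,I_1,\dots$ be independent indices with law $\pi$. Then $\nabla^k\Psi(Y_\theta)=\beta^{k-1}\kappa_k$, where $\kappa_k$ is the $k$th cumulant tensor of $e_{I_1}$. Its $\ell_1$ norm is at most $C_k$. By Faà di Bruno's formula,
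$$\nabla^kf(Y_\theta)=s^{-k}\big(L^{k-1}\chi'(\Psi/s)\,\kappa_k+O_k\big),\qquad O_1=0,\quad |O_k|_{\ell_1}\le C_kL^{k-2}.$$

Cumulants of order $k\ge2$ are invariant under translation. Translating by $-e_{I_0}$ gives
$$\kappa_k=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\;E_I\bigotimes_{l=1}^k(e_{I_{\mathcal P(l)}}-e_{I_0}).$$
Here $\mathcal P$ runs over partitions of $\{1,\dots,k\}$, and $\mathcal P(l)\ge1$ labels the block containing $l$. Each pair $(I_0,I_{\mathcal P(l)})$ has law $\pi\otimes\pi$. Hence (5) and the definition of $[\![\cdot]\!]_\theta$ give
$$|E\langle T,\nabla^kf(Y_\theta)\rangle|\le C_ks^{-k}L^{k-1}[\![T]\!]_\theta=C_k\eta^{-k}L^{3k/2-1}[\![T]\!]_\theta .$$
For $k=1$ this bound is immediate.

Apply it at $y$ and at $y-2s$, and use (2):
$$\rho\le\mathfrak p(b)+C\eta b^{-1/2}+C\sum_k\eta^{-k}r_k.$$
Take $\eta=\max_kr_k^{1/(k+1)}$. The claim is trivial if this exceeds 1, and follows by letting $\eta\downarrow0$ if it vanishes. ∎

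## 3. Explicit criteria

Let $\Pi$ be the random orthogonal projection of $\mathcal K$ onto the span of the vectors $(\Xi A)^i$.

**Theorem 2.** *In each case below there is an expansion, with $k_0\le2\bar q+1$, satisfying the stated bounds. Constants depend only on $\bar q$.*

**(a)** *Always, $\max_kr_k\le C\mathcal E$. Thus Theorem 1 contains* [K, Theorem 3.1].

**(b)** *Suppose $\Gamma^{ii}+\Gamma^{jj}-2\Gamma^{ij}\ge c\bar\sigma>0$ for all $i\ne j$, where $c\in(0,1]$. Then*
$$\max_kr_k\le C\mathcal E\,\frac{(\log L)^{\bar q/2}}{cL}.$$
*The factor $(\log L)^{\bar q/2}$ can be omitted if $X$ is deterministic.*

**(c)** *Suppose $\Xi=I$, all $q_j=q=\bar q$, $u^j\in\mathbb D^{q,\infty}(H^{\otimes q})$ and $A^j=\sqrt{q!}\,u^j$. Put*
$$\alpha_1=\sup_{\theta,i}\|\Pi(D^qY^i_\theta-\theta q!\,u^i)\|_L,\qquad \alpha_s=\sup\|\Pi(D^{a_1}Y_\theta^{i_1}\otimes\dots\otimes D^{a_s}Y_\theta^{i_s})\|_L\quad(s\ge2).$$
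*The last supremum is over $\theta$, the indices, and positive $a_l$ with sum $q$. Then $k_0=q$ and $r_s\le CL^{(3s-1)/2}\alpha_s$.*

**(d)** *In (c), let $q=2$. Suppose that $\|w\|_{\rm op}\le\epsilon|w|$ for all $w$ in the span of the $u^j$. Suppose also that, for some $a\ge1$ and all $i,\theta$,*
$$\|DY^i_\theta\|_{2L}+\|D^2Y_\theta^i\|_{2L}\le a\sqrt L,\qquad\|Du^i\|_{2L}\le a.$$
*Then $r_1\le CL\alpha_1$ and $r_2\le Ca^2\epsilon L^{5/2}$.*

For comparison, $\mathcal E$ assigns a word with $s$ letters the exponent $(3s+1)/2$, plus $3/2$ for each letter $\mathfrak C$. For $q=2$ this reaches $13/2$. Parts (c) and (d) lower these exponents by measuring $|\Pi x|$ in place of $\max_j|\langle x,u^j\rangle|$.

### Proof of (a) and (b)

For $\phi(z,x)=e^{\mathrm i z\cdot z'+\mathrm ix\cdot x'}$ we have
$$E\phi(Z_\theta,X)=E\exp\Big(\mathrm i(\theta M+W)\cdot z'-\tfrac12\bar\theta^2z'^\top\mathfrak Cz'+\mathrm iX\cdot x'\Big).$$
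Differentiate in $\theta$, apply duality to $M^j=\delta^{q_j}(u^j)$, and expand by the chain rule. This yields
$$\frac d{d\theta}E\phi(Z_\theta,X)=E[(\mathcal D_\theta\phi)(Z_\theta,X)].$$
The operator $\mathcal D_\theta$ is $\theta\sum\Delta^{ij}\partial_{z_i}\partial_{z_j}$ plus one term for each word $w$. That term has $k_w-c_w$ derivatives in $z$, $c_w$ derivatives in $x$, and $\mathcal F$-measurable coefficients bounded by $C\Delta_w$. Fourier inversion and truncation extend the identity to smooth $\phi$ whose derivatives have polynomial growth. This is the computation of [K, Lemmas A.4–A.6].

Take $\phi(z,x)=f((\Upsilon\circ x)z)$ and apply the $x$-derivatives first. Each $\partial_{x_{ij}}$ produces $\Upsilon^{ij}z^j\partial_i$. Each subsequent $\partial_{z_j}$ either removes a factor $z^j$ or produces $\sum_i\Upsilon^{ij}x^{ij}\partial_i$. After summing over the column indices, $w$ contributes tensors of orders between 1 and $k_w$, with entries at most
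$$Cv^{k_w}(1+|X|_\infty^{k_w-c_w})(1+|Z_\theta|_\infty^{c_w})\Delta_w.$$
Let $\Theta_k$ be the sum of these bounds over words with $k_w\ge k$, plus $v^2|X|^2_\infty|\Delta|_\infty$ if $k=2$. Then $|T_{k,\theta}|_\infty\le\Theta_k$.

We have $Z_\theta=\theta Z_1+\bar\theta Z_0+(1-\theta-\bar\theta)W$ and $W=E[Z_0|\mathcal F]$. Conditional Jensen therefore gives
$$L^{\max(3k/2-1,\,2)}E\Theta_k\le C\mathcal E.\tag{6}$$
With (3), this proves (a).

For (b), (6) already gives $r_1\le C\mathcal EL^{-3/2}$. Let $k\ge2$, and let $t\ge0$ be integrable and $\mathcal F$-measurable. Use (G1) with $\tau\omega=2^kt/(c\bar\theta L)$. The mixed difference in the definition of $[\![\cdot]\!]_\theta$ vanishes when $i_1=i_0$. Otherwise $\tau g(i_0,i_1)\ge2^kt$. Hence
$$[\![T_{k,\theta}]\!]_\theta\le\frac{E\Theta_k}L+\frac{2^kEt}{c\bar\theta L}+2^kE(\Theta_k-t)_+ .$$

If $X$ is deterministic, $\Theta_k$ is $\mathcal F$-measurable and we take $t=\Theta_k$. In general take $p=1+\log L$ and $t=eE[\Theta_k^p|\mathcal F]^{1/p}$. Then $E[(\Theta_k-t)_+|\mathcal F]\le t/L$. Also $t\le Cp^{\bar q/2}E[\Theta_k|\mathcal F]$, by the equivalence of moments of norms of Gaussian vectors. Since $\int_0^1\bar\theta^{-1}d\theta<\infty$, (b) follows. ∎

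### Two divergence inequalities

The first is Meyer's inequality with a constant linear in $p$. Its proof uses the change-of-variables formula underlying Ramer's theorem [R].

**Lemma 1.** *For even $p\ge2$ and $F\in\mathbb D^{1,p}(H)$,*
$$\|\delta F\|_p\le2p(\|F\|_p+\|DF\|_p).$$

*Proof.* By density, assume $F\in C_c^\infty(\mathbb R^{n};\mathbb R^{n})$. For small real $z$, the map $x\mapsto x-zF(x)$ is a diffeomorphism. Changing variables in the Gaussian integral gives
$$E[e^{z\delta F}\psi(z)]=1,\qquad\psi(z)=e^{-z^2|F|^2/2}e^{z\operatorname{tr}DF}\det(I-zDF).$$
Put $a^2=|F|^2+|DF|^2$. The inequality $|(1-w)e^w|\le e^{|w|^2/2}$ and Schur's eigenvalue inequality give $|\psi(z)|\le e^{|z|^2a^2/2}$ on $\mathbb C$. Thus $\psi=1+\sum_{k\ge2}c_kz^k$, with $|c_k|\le\sqrt e\,a^k$ by Cauchy's estimate. Comparing coefficients of $z^p$,
$$E(\delta F)^p=-\sum_{k=2}^p\frac{p!}{(p-k)!}E[c_k(\delta F)^{p-k}].$$
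If $\delta F\neq0$, Hölder's inequality gives $1\le\sqrt e\sum_{k\ge2}t^k$ for $t=p\|a\|_p/\|\delta F\|_p$. This forces $t>1/2$. ∎

The second uses a Gaussian rotation, as in Pisier [Pis].

**Lemma 2.** *If $F$ is a $\mathcal K$-valued polynomial in $G$ of degree at most $k$, then $\|\delta'F\|_p\le C_k\sqrt p\,\|F\|_p$ for $p\ge2$.*

*Proof.* By approximation, assume $\dim\mathcal K<\infty$. Let $G'$ be an independent copy of $G$. Put $\bar t=\sqrt{1-t^2}$ and $F_t(G)=E'F(tG+\bar tG')$. Integration by parts in $G'$ gives
$$\delta'F_t=\bar t^{-1}E'\langle F(tG+\bar tG'),\ \bar tG-tG'\rangle .$$
The two Gaussian vectors on the right are independent. Hence $\|\delta'F_t\|_p\le C\sqrt p\|F\|_p$ for $0\le t\le1/2$. By the Hermite expansion, $F_t$ is a polynomial in $t$ of degree at most $k$. So $F=F_1$ is a fixed linear combination of $k+1$ such $F_t$. ∎

### Proof of (c)

Suppose $A^j\in\mathbb D^{\bar q,\infty}(\mathcal K)$, with $\Xi$ general for now. Since $\partial_\theta Y_\theta=\Xi M-(\theta/\bar\theta)\Xi N$, duality gives
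$$\frac d{d\theta}Ef(Y_\theta)=\sum_{i,j}E\big\langle D^{q_j}\big(\Xi^{ij}\partial_if(Y_\theta)\big),u^j\big\rangle-\theta\sum_{i,k}E[\Gamma^{ik}\partial_{ik}f(Y_\theta)].\tag{7}$$
Let $F$ be $\mathcal K$-valued and, given $\mathcal F$, polynomial in $G$. For $\varphi\in C_b^\infty$, integration by parts in $G$ gives
$$\sum_iE[\langle F,(\Xi A)^i\rangle\,\partial_i\varphi(Y_\theta)]=\bar\theta^{-1}E[\delta'(\Pi F)\,\varphi(Y_\theta)].\tag{8}$$

In case (c), expand $D^q(\partial_if(Y_\theta))$ by the chain rule. Since $\Gamma^{ik}=q!\langle u^i,u^k\rangle$, the last sum in (7) replaces $D^qY_\theta^k$ by $D^qY^k_\theta-\theta q!u^k$. Now apply (8) to every term. Each entry of $T_{s,\theta}$ becomes a fixed linear combination of variables $\bar\theta^{-1}\delta'(\Pi F)$, with $F$ one of the tensors defining $\alpha_s$. Lemma 2 and (1) give $E|T_{s,\theta}|_\infty\le C\bar\theta^{-1}\sqrt L\,\alpha_s$. With (3), this proves (c). ∎

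### The quadratic term

The next estimate saves a further factor $L$ over the entrywise bound (9) in its proof.

**Proposition.** *Let $\bar q=2$ and $\mathcal K=H^{\otimes2}$, with symmetric $A^j\in\mathbb D^{2,\infty}(\mathcal K)$. Define the random seminorm $\nu(y)=\sup_{|x|\le1}|\Pi(x\otimes y)|$ on $H$. Fix $\theta$ and write $Y=Y_\theta$. Suppose that $a\ge1$ and, for all $i$,*
$$\|DY^i\|_{2L}+\|D^2Y^i\|_{2L}\le a\sqrt L,\qquad\|D(\Xi A)^i\|_{2L}\le a.$$
*Suppose also that one of the following holds:*

1. *$\nu(y)\le\epsilon|y|$ for all $y$, almost surely;*
2. *$\|\nu(DY^i)\|_{2L}\le a\epsilon$ for all $i$.*

*Then $T^{ij}=\delta'(\Pi(DY^i\otimes DY^j))$ satisfies $[\![T]\!]_\theta\le Ca^2\epsilon\sqrt L$.*

*Proof.* The matrix $T$ is symmetric, because the range of $\Pi$ consists of symmetric tensors. In both cases Lemma 2 and (1) give
$$\big\||T|_\infty\big\|_L\le Ca^2\epsilon L^{3/2}.\tag{9}$$

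*One pair of coordinates.* Fix $i,j$ and put
$$R=R_{ij}=DY^i-DY^j,\qquad Q_{ij}=\langle T,(e_i-e_j)^{\otimes2}\rangle=\delta'(\Pi(R\otimes R)).$$
Given $\mathcal F$, $R$ is affine in $G$. Its linear part is a Hilbert–Schmidt operator $J:\mathcal K\to H$, and $\lambda:=|J|$ satisfies $\|\lambda\|_{2L}\le2a$.

Choose an orthonormal basis $(f_\alpha)$ of $\mathcal K$ that begins with the top $L$ right singular vectors of $J$, or with all of them if $\dim\mathcal K<L$. Put
$$G_1=(G(f_\alpha))_{\alpha\le L},\qquad R_2=\sum_{\alpha>L}G(f_\alpha)Jf_\alpha,\qquad R_1=R-R_2.$$
On the span of the remaining basis vectors, $J$ has operator norm at most $\lambda/\sqrt L$. Gaussian concentration gives $E[|R_2|^{2L}|\mathcal F]^{1/(2L)}\le C\lambda$. Put $\nu_0=E[\nu(R_2)^{2L}|\mathcal F]^{1/(2L)}$.

Split $Q_{ij}=Q'+Q''$ into the divergences in the directions $\alpha\le L$ and $\alpha>L$. The derivative of $\Pi(R\otimes R)$ in direction $f_\alpha$ is $2\Pi(Jf_\alpha\otimes R)$. The finite-dimensional formula for the divergence therefore gives
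$$|Q'|\le|G_1|\,|R|\,\nu(R)+2\sqrt L\,\lambda\,\nu(R).$$
Lemma 2, applied given $\mathcal F$ and $G_1$, gives
$$E[|Q''|^L\mid\mathcal F,G_1]^{1/L}\le C\sqrt L\,(|R_1|+\lambda)(\nu(R_1)+\nu_0).$$

By Markov's inequality, outside an event of probability $Ce^{-6L}$ we have $|G_1|\le C\sqrt L$, $|R_2|\le C\lambda$, $\nu(R_2)\le C\nu_0$ and $\lambda\le Ca$, and $|Q''|$ is at most $e^6$ times its conditional norm. There,
$$|Q_{ij}|\le C\sqrt L\,(|R|+a)(\nu(R)+\nu_0).$$

In case 1, $\nu(R)+\nu_0\le C\epsilon(|R|+\lambda)$. In case 2, the vectors $R_1\pm R_2$ have the same conditional law, so $\|\nu_0\|_{2L}\le\|\nu(R)\|_{2L}\le2a\epsilon$, and (1) applies. In both cases,
$$|Q_{ij}|\le C\epsilon\sqrt L\,(|R_{ij}|^2+a^2)\tag{10}$$
outside probability $Ce^{-6L}$. By a union bound, (10) holds for all pairs outside probability $Ce^{-4L}$.

*The gauge.* Lemma 1 and (1) give $E\max_i|\delta DY^i|\le4eaL^{3/2}$. Hence $g(i,j)=|R_{ij}|^2/(4ea)$ is a gauge. By polarization,
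$$\langle T,(e_j-e_i)\otimes(e_k-e_i)\rangle=\tfrac12(Q_{ij}+Q_{ik}-Q_{jk}).$$
Where (10) holds for all pairs, this has absolute value at most
$$C\epsilon\sqrt L\,\big(ag(i,j)+ag(i,k)+a^2\big).$$
Take $\tau=Ca\epsilon\sqrt L$. By (9) and Cauchy–Schwarz, the exceptional event contributes at most $Ce^{-2L}a^2\epsilon L^{3/2}$. Finally, (9) gives $E|T|_\infty/L\le Ca^2\epsilon\sqrt L$. ∎

*Proof of Theorem 2(d).* In the expansion from (c), $T_{2,\theta}=(\sqrt2\,\bar\theta)^{-1}T$. Apply case 1 of the Proposition with $\sqrt2\,a$ in place of $a$. ∎

## 4. Realized covariance

Let $dP_t=\mu_tdt+\sigma_tdB_t$ on $[0,1]$, where $P$ is $d$-dimensional and $B$ is a Brownian motion of any finite dimension. As in [K], the filtration is generated by $B$ and an independent $\sigma$-field $\mathcal F_0$. Put $I_h=((h-1)/n,h/n]$ and $\Sigma_h=\int_{I_h}\sigma_t\sigma_t^\top dt$. Define
$$S=\sqrt n\sum_{h=1}^n\operatorname{vec}(\Delta_hP\,\Delta_hP^\top-\Sigma_h),$$
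$$\mathfrak C=\sum_h\mathfrak C_h,\qquad\mathfrak C_h^{ij,kl}=n(\Sigma_h^{ik}\Sigma_h^{jl}+\Sigma_h^{il}\Sigma_h^{jk}).$$
Now $W$ has $d^2$ entries and $\Xi$ is $m\times d^2$. Let $L=\lceil\log(mn)\rceil$.

**Hypothesis (H).** For $p=24L$, every row $F$ of every $\sigma_t$, and every entry $F$ of $X$ and $W$, satisfies
$$\|F\|_p+\sup_s\|D_sF\|_p+\sup_{s,s'}\|D^2_{s,s'}F\|_p\le K.$$
The entries of $\mu_t$ satisfy the same bound without the second derivative. For larger $p$, the suprema of these quantities over $F$ need only be finite.

Koike's Theorem 4.1(b) assumes these bounds with $p=\infty$.

Let $\kappa\ge1$ be any number such that $n\mathfrak C_h\preceq\kappa\mathfrak C$ almost surely for all $h$. **The value $\kappa=n$ is always allowed.** If $\sigma_t\sigma_t^\top\preceq c\,\sigma_s\sigma_s^\top$ for all $s,t$, then $\kappa=c^2$ is allowed. Indeed, the quadratic form of $\mathfrak C_h$ at a matrix with symmetric part $V$ is $2n\operatorname{tr}(V\Sigma_hV\Sigma_h)$, which is monotone in $\Sigma_h$. This comparability condition permits singular covariances.

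**Theorem 3.** *Under (H),*
$$\sup_y\big|\mathbb P(\Xi(S+W)\le y)-\mathbb P(\Xi(N+W)\le y)\big|\le2\mathfrak p(b)+C_{K,b}\Big(\frac{v^4L^5\min(\kappa,L)}n\Big)^{1/6}.$$

Koike's condition implies $v^4L^6=o(n)$, so Theorem 3 contains [K, Theorem 4.1(b)].

*Proof.* Let $\vartheta=v^4L^5\min(\kappa,L)/n$. We may assume $\vartheta\le1$. Implied constants depend only on $K$ and $b$.

**Step 1: kernels.** For $t\in I_h$ put $\varsigma_t=E[\sigma_t|\mathcal F_{(h-1)/n}]$. For a pair $j=(k,l)$ define
$$u_h^j=\sqrt n\operatorname{Sym}(\varsigma^{k\cdot}1_{I_h}\otimes\varsigma^{l\cdot}1_{I_h}),\qquad u^j=\sum_hu_h^j .$$
Define $\hat u$ in the same way from $\sigma$. Take $M=\delta^2(u)$ and $A=\sqrt2\,\hat u$, so that $\langle A^j,A^{j'}\rangle=\mathfrak C^{jj'}$.

We use [K, Lemmas B.3, B.6, B.7]. These follow from the Clark–Ocone and Burkholder–Davis–Gundy estimates and involve only the norms in (H). They give
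$$\|\sigma^{k\cdot}_t-\varsigma^{k\cdot}_t\|_{24L}\lesssim\sqrt{L/n},\qquad\|S^j-M^j\|_{2L}\lesssim L^{3/2}/\sqrt n.\tag{11}$$

**Step 2: block estimates.** Write $D_{[h]}F$ and $D^2_{[gh]}F$ for the restrictions of the derivatives to $I_h$ and $I_g\times I_h$. For Hilbert-valued $F$, put
$$\mathcal N_p(F)=\|F\|_p+\sqrt n\max_h\|D_{[h]}F\|_p+n\max_{g,h}\|D^2_{[gh]}F\|_p.$$
The Leibniz rule and Hölder's inequality give $\mathcal N_p(F\otimes F')\lesssim\mathcal N_{2p}(F)\mathcal N_{2p}(F')$. Conditioning on the past does not increase the norms in (H). With Minkowski's inequality and (11), we obtain
$$\mathcal N_{12L}(u_h^j)+\mathcal N_{12L}(\hat u_h^j)\lesssim n^{-1/2},\qquad\|u_h^j-\hat u^j_h\|_{12L}\lesssim\sqrt L/n.\tag{12}$$
The blocks are orthogonal, so $\mathcal N_{12L}(\hat u^j)\lesssim1$. Gaussian moment bounds then give $\mathcal N_{12L}(N^j)\lesssim\sqrt L$.

Let $\mathcal I_1,\mathcal I_2$ denote Wiener integrals over one block, with a kernel measurable at the start of that block. Then $M=\sum_h\mathcal I_2(u_h)$, and
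$$\begin{aligned}DM&=\sum_h\mathcal I_2(Du_h)+2\sum_h\mathcal I_1(u_h),\\ D^2M-2u&=\sum_h\mathcal I_2(D^2u_h)+4\operatorname{Sym}\sum_h\mathcal I_1(Du_h).\end{aligned}$$
For Hilbert-valued martingale differences $d_h$ and $p\ge2$, Pinelis [Pin, Theorem 4.1] gives
$$\Big\|\sum_hd_h\Big\|_p\le C\sqrt p\,\Big\|\Big(\sum_hE_{h-1}|d_h|^2\Big)^{1/2}\Big\|_p+Cp\,\big\|\max_h|d_h|\big\|_p.$$
Take $p=12L$, so that $p^3\lesssim n$ and $n^{1/p}\le e$. For predictable Hilbert-valued kernels $w_h$, conditional hypercontractivity gives
$$\Big\|\sum_h\mathcal I_2(w_h)\Big\|_p\lesssim(\sqrt{pn}+p^2n^{1/p})\max_h\|w_h\|_p\lesssim\sqrt{Ln}\max_h\|w_h\|_p.$$
On a given block, at most two of the $\mathcal I_1$ terms are nonzero, and $\|\mathcal I_1(w_h)\|_p\lesssim\sqrt L\|w_h\|_p$. Thus $\mathcal N_{12L}(M^j)\lesssim\sqrt L$, provided $D^2M^j$ is replaced by $D^2M^j-2u^j$ in the definition of $\mathcal N$.

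Put $U=\Xi u$, $\hat U=\Xi\hat u$ and $Y=Y_\theta$. The Leibniz rule now gives
$$\|D_{[h]}Y^i\|_{6L}\lesssim v\sqrt{L/n},\qquad\|(D^2Y^i-2\theta U^i)1_{I_g\times I_h}\|_{6L}\lesssim v\sqrt L/n.\tag{13}$$

**Step 3: the expansion.** Expand (7). Its third-order coefficient is $\langle DY^k\otimes DY^l,U^i\rangle$. Write $U=\hat U+(U-\hat U)$ and apply (8) to the first part. We obtain an expansion with $T_2=T_2'+(\sqrt2\,\bar\theta)^{-1}T$, where $T$ is as in the Proposition, and
$$\begin{aligned}
T_1^i&=\sum_j\langle D^2\Xi^{ij},u^j\rangle,\\
(T_2')^{ik}&=2\sum_j\langle D\Xi^{ij}\otimes DY^k,u^j\rangle+\langle D^2Y^k-2\theta U^k,U^i\rangle+2\theta\big(\langle U^k,U^i\rangle-\langle\hat U^k,\hat U^i\rangle\big),\\
T_3^{ikl}&=\langle DY^k\otimes DY^l,U^i-\hat U^i\rangle.
\end{aligned}$$
Each inner product is a sum over the $n$ diagonal blocks. By (12), (13), Hölder's inequality and (1),
$$E|T_1|_\infty\lesssim v/\sqrt n,\qquad E|T_2'|_\infty\lesssim v^2\sqrt{L/n},\qquad E|T_3|_\infty\lesssim v^3L^{3/2}/n.$$

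By (12) and (13), the moment assumptions of the Proposition hold with $a=Cv$. A unit vector $w$ in the range of $\Pi$ is block diagonal, so
$$|\langle w,x\otimes y\rangle|\le\sum_h|w_h|\,|x1_{I_h}|\,|y1_{I_h}|.$$
The definition of $\kappa$ gives $|w_h|^2\le\kappa/n$. Hence case 1 holds with $\epsilon=\sqrt{\kappa/n}$. The same display gives $\nu(y)\le\max_h|y1_{I_h}|$. By (13) and (1), case 2 holds with $\epsilon=\sqrt{L/n}$. Taking the better of the two and using (3),
$$r_1\lesssim\vartheta^{1/2},\qquad r_2\lesssim v^2L^{5/2}\sqrt{\min(\kappa,L)/n}=\vartheta^{1/2},\qquad r_3\lesssim v^3L^5/n\le\vartheta.$$
Theorem 1 gives $\rho\le\mathfrak p(b)+C\vartheta^{1/6}$.

Finally, (11) and (1) give $E|\Xi(S-M)|_\infty\lesssim vL^{3/2}/\sqrt n$. By Markov's inequality and (2), replacing $M$ by $S$ costs at most
$$\mathfrak p(b)+C(vL^2/\sqrt n)^{1/2}\le\mathfrak p(b)+C\vartheta^{1/4}.$$
This completes the proof. ∎

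The proof also shows that Theorem 1 is strictly stronger than Koike's theorem. For $\sigma=I$, the word $(1,M),(1,M)$ alone forces $\mathcal E\ge cL^{7/2}/\sqrt n$. In contrast, for $v=1$, all $r_k$ tend to zero as soon as $L^5=o(n)$.

## 5. The exponent 5 is optimal

**Theorem 4.** *Fix any $c_0\in(0,1]$. For all large even $n$ there is a model of $d=m$ independent assets, with $\log m\le c_0n^{1/5}$, such that:*

- *$\mu=0$, $W=0$, and $\Xi$ is the deterministic matrix selecting the realized variances, so $v=1$;*
- *$I\preceq\sigma_t\sigma_t^\top\preceq2I$, so $\kappa=4$ is allowed and $\mathfrak p(1)=0$;*
- *(H) holds with an absolute constant $K$;*
- *the distance in Theorem 3 stays bounded away from zero as $n\to\infty$.*

In the construction, volatility rises when the past returns correlate strongly with one of very many sign patterns. The same event also inflates the past realized variance, an effect that the mixed-normal law ignores.

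*Proof.* Let $\bar\Phi$ be the standard normal tail. Put
$$\ell=c_0n^{1/5},\quad w=n/2,\quad z=\sqrt\ell,\quad y=\ell/100,\quad R=\lceil e^{-\ell/10}/\bar\Phi(y)\rceil,\quad\gamma=y^2/\sqrt n.$$
Then $\gamma z=10^{-4}c_0^{5/2}$ and $\gamma^2\le10^{-8}/\ell$.

**One asset.** Let $\xi_h=\sqrt n\,\Delta_hB$. Take independent, uniform, $\mathcal F_0$-measurable signs $\varepsilon_{ah}$, for $a\le R$ and $h\le w$. Fix a smooth nondecreasing function $\chi$, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Define
$$V_a=w^{-1/2}\sum_{h\le w}\varepsilon_{ah}\xi_h,\qquad x=1+\chi\Big(\sum_{a\le R}\chi(V_a-y)\Big),\qquad J=\#\{a:V_a>y\}.$$
Let $\sigma_t^2=1$ for $t\le1/2$ and $\sigma_t^2=x$ afterwards. Then
$$S=Q+xQ',\qquad Q=n^{-1/2}\sum_{h\le w}(\xi_h^2-1),\qquad Q'=n^{-1/2}\sum_{h>w}(\xi_h^2-1).$$
The target $N$ has conditional variance $1+x^2$. The chi-square moment generating function gives $Ee^{tQ}\le e^{t^2}$ for $|t|\le\sqrt n/4$, and likewise for $Q'$.

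**Moments.** Given $B$, the $V_a$ are independent Rademacher sums with variance $s^2=1+2Q/\sqrt n$. Hoeffding's inequality and $s^{-2}\ge2-s^2$ give
$$R\,\mathbb P(V_a>y\mid B)\le e^{-\ell/10+o(\ell)}e^{\gamma Q},\tag{14}$$
where the $o(\ell)$ term is deterministic. Raising this to the power $k$ and taking expectations gives
$$\mathbb P(J\ge k)\le e^{-k\ell/11}\qquad(1\le k\le\ell^2).$$
Since $J\le R\le e^{y^2/2}$,
$$EJ^{12\ell}\le\sum_{k\ge1}k^{12\ell}e^{-k\ell/11}+e^{6\ell y^2-\lfloor\ell^2\rfloor\ell/11}\le C^\ell.$$
Also $|D_sV_a|\le\sqrt2$, so $|D_s\sigma_t|\le CJ$ and $|D^2_{s,s'}\sigma_t|\le CJ^2$. Thus (H) holds whenever $L\le\ell/4$.

**The tail of $N$.** Put $x(t)=1+\chi(\chi(t-y))$ and
$$p_*=R\,E\Big[1_{\{V_1>y\}}\bar\Phi\Big(z\big/\sqrt{1+x(V_1)^2}\Big)\Big].$$
Here $V_1$ is standard normal, $x(t)\le2$, and $x(t)=2$ for $t\ge y+1$. Hence
$$e^{-0.21\ell+o(\ell)}\le p_*\le e^{-0.2\ell+o(\ell)}.$$
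Splitting according to $J=0$, $J=1$ and $J\ge2$ gives
$$\mathbb P(N>z)\le e^{-\ell/4}+p_*+e^{-2\ell/11-\ell/10}=(1+o(1))p_*.\tag{15}$$

**The tail of $S$.** Restricting to $J=1$ gives
$$\mathbb P(S>z)\ge R\,\mathbb P\big(V_1>y,\ Q+x(V_1)Q'>z\big)-E\big[J(J-1)1_{\{|Q|+2|Q'|>z\}}\big].$$
Chernoff's bound gives $\mathbb P(|Q|+2|Q'|>z)\le4e^{-\ell/20}$. By (14) and Cauchy–Schwarz, the subtracted term is at most $e^{-0.225\ell+o(\ell)}=o(p_*)$.

By rotation invariance, $\sum_{h\le w}\xi_h^2$ is $V_1^2$ plus an independent chi-square variable with $w-1$ degrees of freedom. Fix a value $V_1>y$ and write $x_1=x(V_1)$. Discarding one nonnegative square from $Q'$, we get
$$Q+x_1Q'\ge\gamma-3/\sqrt n+\tilde S.$$
Here $\tilde S$ is a sum of $w-1$ independent copies of $n^{-1/2}\{\zeta^2-1+x_1(\zeta'^2-1)\}$, with $\zeta,\zeta'$ independent standard normals.

Cramér's theorem [Pet, Chapter VIII] says that the ratio of the tail of a standardized sum to the normal tail tends to 1 at levels $o(n^{1/6})$. It applies uniformly in $x_1\in[1,2]$, because the standardized summands have a uniformly bounded exponential moment. Since $z\le n^{1/10}$, on $\{V_1>y\}$ we have
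$$\mathbb P(Q+x_1Q'>z\mid V_1)\ge(1-o(1))\,\bar\Phi\Big(\frac{z-\gamma}{\sqrt{1+x_1^2}}\Big)\ge(e^{\gamma z/5}-o(1))\,\bar\Phi\Big(\frac z{\sqrt{1+x_1^2}}\Big).$$
Therefore
$$\mathbb P(S>z)\ge(e^{\gamma z/5}-o(1))p_*.\tag{16}$$

**Many assets.** Take $m=\lceil1/p_*\rceil$ independent copies. Then $L\le\ell/4$ for large $n$, so (H) holds. The coordinates of the statistic are independent, as are those of the target. By (15) and (16),
$$\liminf_n\big\{\mathbb P(\max_iN^i\le z)-\mathbb P(\max_iS^i\le z)\big\}\ge e^{-1}-\exp(-e^{\gamma z/5}).$$
The right side is positive, because $\gamma z$ is a positive constant. ∎

## 6. Without leverage the exponent is 3

For deterministic kernels, a different argument gives an optimal criterion.

**Theorem 5.** *Let $Y^j=I_2(u^j)+I_1(a^j)$, $j\le m$, be sums of Wiener–Itô integrals with deterministic kernels. Suppose the $u^j$ are symmetric, $\|u^j\|_{\rm op}\le\epsilon$ and $\operatorname{Var}Y^j\ge b$. If $Y^\dagger$ is centered Gaussian with the same covariance, then*
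$$\sup_y|\mathbb P(Y\le y)-\mathbb P(Y^\dagger\le y)|\le C\big(\epsilon L^{3/2}/\sqrt b\big)^{1/2}.$$

*Proof.* Let $\varphi(t)=\min(t_+,s)$ for $s>0$. By Nazarov's inequality and optimization in $s$, it suffices to prove
$$\big|E\varphi(\max_j(Y^j-y^j))-E\varphi(\max_j(Y^{\dagger j}-y^j))\big|\le C\epsilon L.\tag{17}$$
By projection and $L^2$ approximation, assume $H$ is finite-dimensional. Let $\xi$ be standard Gaussian in $H$, and put $Q^j(\xi)=\xi^\top u^j\xi-\operatorname{tr}u^j$.

*Convex cells.* Suppose convex sets $C_1,\dots,C_r$ partition $H$. Let $p_l$ be their Gaussian measures, and let $b_l$ and $V_l$ be the conditional means and covariances of $\xi$. The Brascamp–Lieb inequality [BL] gives $V_l\preceq I$. Jensen's inequality gives $|b_l|^2\le2\log(1/p_l)$. Since $\sum p_l(V_l+b_lb_l^\top)=I$,
$$\sum_lp_l\operatorname{tr}(I-V_l)=\sum_lp_l|b_l|^2\le2\log r.$$
Hence, for symmetric $w_l$ with $\|w_l\|_{\rm op}\le\epsilon$,
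$$\Big|\sum_lE[1_{C_l}(\xi)(\xi^\top w_l\xi-\operatorname{tr}w_l)]\Big|\le4\epsilon\log r.\tag{18}$$
Related trace bounds for facets of polyhedra appear in [GZ, LM].

*A rotation.* Let $\xi'$ be an independent copy of $\xi$. For $0\le t\le\pi/4$ put
$$F_t^j=\cos t\;Q^j(\xi)-\sin t\;Q^j(\xi')+\langle a^j,\xi\rangle-y^j,$$
$$\eta_\pm=\frac{\sqrt{\sin t}\,\xi\pm\sqrt{\cos t}\,\xi'}{\sqrt{\cos t+\sin t}},\qquad\zeta_\pm=\frac{\sqrt{\cos t}\,\xi\mp\sqrt{\sin t}\,\xi'}{\sqrt{\cos t+\sin t}}.$$
For each sign, $\eta_\pm$ and $\zeta_\pm$ are independent standard Gaussian vectors. Moreover,
$$\partial_tF_t^j=-\tfrac12(\cos t+\sin t)\big(Q^j(\eta_+)+Q^j(\eta_-)\big).$$
Given $\zeta_\pm$, every $F_t^j$ is *affine* in $\eta_\pm$, because the quadratic terms cancel.

Let $j_*$ be the first maximizing index. Classify $\eta_\pm$ by $j_*$ and by whether $F_t^{j_*}$ lies in $(-\infty,0]$, $(0,s)$ or $[s,\infty)$. Given $\zeta_\pm$, this partitions $H$ into at most $3m$ convex sets. For almost every $t$,
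$$\partial_t\varphi(\max_jF_t^j)=1_{\{0<F_t^{j_*}<s\}}\,\partial_tF_t^{j_*}.$$
Apply (18) conditionally, once for each sign. It shows that $E\varphi(\max_jF_t^j)$ changes by at most $C\epsilon L$ between $t=0$ and $t=\pi/4$.

*Iteration.* At $t=\pi/4$ we have a vector of the original form, with kernels $(u^j\oplus-u^j)/\sqrt2$. Their operator norms are at most $\epsilon/\sqrt2$. Repeat the construction. The errors sum to at most $C\epsilon L\sum_k2^{-k/2}$. After $k$ steps the vector is $\langle a,\xi_1\rangle+2^{-k/2}\sum_{l\le2^k}\pm Q(\xi_l)$. It converges in law to $Y^\dagger$ by the central limit theorem in $\mathbb R^m$. This proves (17). ∎

**Corollary.** *In Theorem 3, if $\mu,\sigma,X,W$ are $\mathcal F_0$-measurable, the last term may be replaced by $C_{K,b}(v^2L^3/n)^{1/4}$.*

*Proof.* Now $u=\hat u$, and (12) gives
$$E\max_i\|U^i\|_{\rm op}\le E\max_{i,h}|U_h^i|\lesssim v/\sqrt n.$$
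Apply Theorem 5 to $\Xi M$ given $\mathcal F_0$, and use Jensen's inequality. The difference $S^j-M^j$ consists only of drift terms. It is conditionally Gaussian, and $\|S^j-M^j\|_{2L}\lesssim\sqrt{L/n}$. Remove it with Markov's inequality and (2), as before. ∎

The exponent 3 cannot be lowered, even for independent skewed coordinates; see [FK]. Together with Theorems 3 and 4, this shows that under (H), with $v$ and $\kappa$ bounded, allowing leverage moves the threshold for $\log m$ from $n^{1/3}$ to exactly $n^{1/5}$.
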